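\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Tors}{\operatorname{Tors}_G^\varphi}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\BG}{\mathfrak{B}(G)}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cE}{\mathcal{E}}
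\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rbd}{\mathcal{R}^{\mathrm{bd}}}
\newcommand{\Rint}{\mathcal{R}^{\mathrm{int}}}
\newcommand{\ip}{[\tfrac1\pi]}

\begin{document}

\title[Unipotent reductions of meromorphic $G$-bundles]{Unipotent reductions of meromorphic $G$-bundles\\ on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason, Ivanov and Zillinger identified the generic Newton strata of the stack of meromorphic $G$-bundles with the charts $\cM_b$ of Fargues and Scholze. We give a short proof, for every reductive group over every non-Archimedean local field. Both stacks are presented by one unipotent group up to twisted conjugation, over the bounded Robba ring in one case and over the full Robba ring in the other. A fixed point lemma matches the two presentations. The one norm estimate in the argument also reduces their second main result, the meromorphic comparison theorem, to geometric points.
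\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a non-Archimedean local field $E$, of either characteristic, and a connected reductive group $G$ over $E$. We make no further assumption on $G$.

\subsection{Motivation and context}
Kottwitz's set $B(G)$ indexes the points of two stacks. The first, $\BG$, classifies $G$-isocrystals over perfect schemes. The second, $\Bun_G$, classifies $G$-bundles on the Fargues--Fontaine curve. Each carries a candidate for the automorphic side of the categorical local Langlands correspondence \cite{Zhu25,FS24}. Gleason, Ivanov and Zillinger \cite{GIZ} connect them through the stack of meromorphic $G$-bundles:
\[
\BG^\lozenge\xleftarrow{\ \gamma\ }\Bun_G^\mer\xrightarrow{\ \sigma\ }\Bun_G .
\]
Building on this geometry, the two candidates were shown in \cite{GHILZ} to be equivalent for torsion coefficients. The purpose of this note is to give simpler proofs of the two main results of \cite{GIZ}.

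\subsection{Main results}
Write $\BG_b\subseteq\BG$ for the Newton stratum of $b\in B(G)$. The chart $\cM_b$ of \cite[Definition V.3.2]{FS24} classifies $G$-bundles with a filtration whose graded pieces are semi-stable of increasing slopes, the associated graded bundle being of type $b$. Forgetting the filtration and passing to the associated graded give maps
\[
\pi_b\colon\cM_b\to\Bun_G,\qquad q_b\colon\cM_b\to[\ast/\underline{G_b(E)}]\cong\BG_b^\lozenge .
\]
Our principal aim is the following statement, which is \cite[Theorems 1.1 and 6.13]{GIZ}.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\cM=\coprod_b\cM_b$. There is a commutative diagram of v-stacks, in which the square is Cartesian:
\[
\begin{tikzcd}
\cM\arrow{r}\arrow{d}[swap]{(q_b)}\arrow[bend left=22]{rr}{(\pi_b)} & \Bun_G^\mer\arrow{d}{\gamma}\arrow{r}[swap]{\sigma} & \Bun_G\\
\coprod_{b\in B(G)}\BG_b^\lozenge\arrow{r} & \BG^\lozenge .
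\end{tikzcd}
\]
\end{theorem}

Let $U\subseteq G_{\breve E}$ be the unipotent group that raises the slopes of $b$. Objects of $\cM_b$ are locally given by Frobenius operators $ub\varphi$, with $u$ a point of $U$ over the Robba ring $\cR$. Meromorphic bundles live over the bounded Robba ring $\Rbd$. The proof has two steps.
\begin{enumerate}
\item A meromorphic bundle with generic isocrystal $b$ is given by some $u\in U(\Rbd)$. Indeed, the Pl\"ucker coordinates on $G/U$ only involve vectors of largest slope, and such vectors are overconvergent.
\item Replacing $\Rbd$ by $\cR$ does not change the groupoid of operators $ub\varphi$. This comes from Tate acyclicity and a geometric series.
\end{enumerate}

\begin{remark}
The proof in \cite[\S\S4--6]{GIZ} compares exact categories of filtered objects. It treats the semi-stable case separately, makes the slopes integral by an unramified extension, and builds the filtration by induction on the rank. It also needs a pointwise criterion for exactness, which rests on the olivine spectrum and the properness of $\operatorname{Div}^1$. None of these steps occurs here. The whole reduction to $U$ is obtained at once, and the role of the exactness criterion is taken by the observation that $1+\pi x$ is a unit in the integral Robba ring. Apart from foundational material, we quote only the standard descriptions of $\BG_b$ and $\cM_b$, which make no reference to meromorphic bundles.
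\end{remark}

\begin{remark}
The linear algebra behind both steps is known. Over a field, the overconvergence of vectors of extreme slope underlies de Jong's reverse filtration, see \cite[Proposition 5.8]{dJ98} and \cite[\S5.4]{Ked05}. Its proof in families by truncated norms is taken from \cite[\S5]{GIZ}. Lemma \ref{lem:series} is a relative form of \cite[Proposition 1.2.6]{Ked08}, and the same geometric series appears in \cite[\S5]{GIZ}. According to \cite{GIZ}, Z.~Wu independently obtained a version of Theorem \ref{intro:main} using relative Robba rings. We have not seen his argument.
\end{remark}

The estimate used in step (1) is uniform in the base. This gives a short proof of \cite[Theorems 1.4 and 7.13]{GIZ} as well. Here $\mathcal F^\dagger$ denotes the v-stackification of $\Spa(R,R^+)\mapsto\mathcal F(R^\circ)$.

\begin{theorem}[Theorem \ref{thm:comparison}]\label{intro:comparison}
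There is an isomorphism $\BG^\dagger\cong\Bun_G^\mer$ over $\BG^\lozenge$. The analogous statement holds for $\cG$-shtukas, where $\cG$ is any parahoric model of $G$.
\end{theorem}

\begin{remark}
As in \cite[\S7.1]{GIZ} and \cite[\S11]{Zha23}, we solve the problem at each factor of a product of points and then take the product. In \cite{GIZ} this product is compared with the original object by moving the leg to an untilt over $E$, through Beauville--Laszlo uniformization, and studying a proper sheaf of isomorphisms. We show instead that the pointwise isomorphisms are automatically uniformly bounded. The proof of Theorem \ref{intro:main} does not use \S\ref{sec:comparison}.
\end{remark}

\section{Notation and generalities}

Let $\pi\in O_E$ be a uniformizer, $\Fq$ the residue field, $p$ its characteristic, and $k=\overline{\mathbb F}_q$. For a perfect $\Fq$-algebra $A$, let $\W(A)$ be its ring of $O_E$-Witt vectors, with Frobenius $\varphi$. Put $\breve E=\W(k)\ip$. As in \cite{FS24}, we work over $k$ (but see Remark \ref{rem:canonical}). Throughout, $S=\Spa(R,R^+)$ is an affinoid perfectoid space over $k$ with pseudo-uniformizer $\varpi$, and $X_S=Y_S/\varphi^{\mathbb Z}$ is its Fargues--Fontaine curve. We give $R$ the spectral norm, normalizing rank one points by $|\varpi|=\frac12$.

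\subsection{Torsors with Frobenius}
Let $\Lambda$ be an $E$-algebra with an automorphism $\varphi$. We write $\Tors(\Lambda)$ for the groupoid of $G$-torsors $\cP$ over $\Lambda$ with a $\varphi$-semilinear automorphism $\Phi$. Equivalently, these are exact $\otimes$-functors $V\mapsto\cP(V)$ from $\Rep_G$ to finite projective $\varphi$-modules \cite[Theorem 19.5.1]{SW20}. For $a\in G(\Lambda)$, let $\cP_a$ be the trivial torsor with $\Phi=a\varphi$. Then
\begin{equation}\label{eq:isom}
\operatorname{Isom}(\cP_a,\cP_{a'})=\{g\in G(\Lambda)\mid ga=a'\varphi(g)\}.
\end{equation}
The Kottwitz stack is $\BG(A)=\Tors(\W(A)\ip)$. For a stack $\mathcal F$ on perfect rings, $\mathcal F^\diamond$, $\mathcal F^\dagger$ and $\mathcal F^\lozenge$ are the v-stackifications of $S\mapsto\mathcal F(R^+)$, $\mathcal F(R^\circ)$ and $\mathcal F(R)$.

An isocrystal over $\breve E$ has slope $\lambda$ if it is spanned by vectors with $\Phi^sv=\pi^{s\lambda}v$, for some $s\geq1$. It then defines a semi-stable bundle of slope $-\lambda$ on $X_S$.

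\subsection{Products of points}\label{sec:products}
We call $S$ a \emph{product of points} if $R^+=\prod_{i\in I}C_i^+$ and $R=R^+[\frac1\varpi]$, for geometric points $\Spa(C_i,C_i^+)$ and a family of pseudo-uniformizers $\varpi=(\varpi_i)$. Then $R$ is the ring of bounded families in $\prod C_i$, with the supremum norm. Every $S$ has a v-cover of this form, with one factor for each point of $S$.

For an ultrafilter $x$ on $I$, put $R_x=\varinjlim eR$, where $e$ runs over the idempotents given by the members of $x$. This is a localization of an ultraproduct of the $C_i^+$. It is therefore a valuation ring with algebraically closed fraction field, and in particular strictly Henselian. So an \'etale cover of $\Spec R$ has a section over each $R_x$, hence over some $eR$. The space of ultrafilters is profinite, so \emph{every \'etale cover of $\Spec R$ has a section}.

\subsection{Newton strata of the Kottwitz stack}\label{sec:strata}
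Fix $b\in G(\breve E)$ and put $J=G_b(E)=\{g\in G(\breve E)\mid gb=b\varphi(g)\}$. We use the following known result, see \cite[Theorem I.2.1]{FS24} and \cite{RR96,HK25}.
\begin{quote}
The locus $\BG_b\subseteq\BG$ where all geometric fibers are isomorphic to $\cP_b$ is locally closed, and $\cP_b$ identifies it with $[\ast/\underline J]$.
\end{quote}
The spaces $S$, $\Spec R$ and $\Spec R^+$ have the same open and closed subsets. Hence $J(S)=C^0(|S|,J)$ is the automorphism group of $\cP_b$ both over $\W(R)\ip$ and over $\W(R^+)\ip$. In particular $J(S)\subseteq G(\W(R^+)\ip)$.

The next lemma, which is also in \cite{GIZ}, says that the possible meanings of the analytic stratum agree.

\begin{lemma}\label{lem:strata}
For an object $\cP$ of $\BG^\lozenge(S)$, the following are equivalent.
\begin{enumerate}
\item Its fiber at every geometric point of $S$ is of class $b$.
\item It lies in $\BG_b^\lozenge(S)$.
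\item It is v-locally on $S$ isomorphic to $\cP_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ is a product of points and that $\cP\in\BG(R)$. Suppose (1) holds. The locally closed locus in $\Spec R$ where $\cP$ has class $b$ contains the supports of all points of $S$. These supports include all closed points, and they are dense because $R$ is uniform. This gives (2).

Suppose (2) holds, and let $\mathcal T$ be the corresponding $\underline J$-torsor over $\Spec R$. Choose a decreasing basis $(K_n)$ of compact open subgroups of $J$. Separated \'etale schemes satisfy v-descent \cite[Theorem 1.5]{HS23}, so the $\mathcal T/K_n$ form a tower of \'etale covers. By \S\ref{sec:products} they have compatible sections, and (3) follows. Clearly (3) implies (1).
\end{proof}

\section{Meromorphic bundles and Robba rings}

\subsection{The stack $\Bun_G^\mer$}\label{sec:mer}
Give $\W(R^+)$ the $\pi$-adic topology and consider the affinoid
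\[
Z=\Spa(\W(R^+)\ip,\W(R^+)).
\]
It is sousperfectoid (see Appendix \ref{app}). So $H^1(Z,\cO)=0$, and vector bundles on its rational subsets are finite projective modules \cite[\S\S5.2, 6.3]{SW20}. For $n\in\mathbb Z$, put
\[
Z_n=\{|\pi|\leq|[\varpi]|^{q^n}\},\quad Z_n^+=\{|[\varpi]|^{q^n}\leq|\pi|\},\quad Y^\mer=\bigcup_nZ_n,\quad Y^+=\bigcup_nZ_n^+ .
\]
The $\varphi$-stable open sets $Y^\mer$ and $Y^+$ cover $Z$, and their intersection is $Y_S$. We use three rings, on each of which $\varphi$ is an automorphism:
\[
\Rbd=\varinjlim_{n\to\infty}\cO(Z_n),\qquad \cR=\varinjlim_{n\to\infty}\cO(Z_n\cap Y_S),\qquad \cL=\W(R)\ip .
\]
The last one is the ring of functions on $\{|[\varpi]|=1\}$, so there are restriction maps $\cL\leftarrow\Rbd\to\cR$.

We have $\varphi(Z_{n+1})=Z_n$. By gluing Frobenius translates, a bundle $\mathcal V$ on $Z_n$ with an isomorphism $\varphi^*\mathcal V\cong\mathcal V$ over $Z_{n+1}$ extends uniquely to a $\varphi$-equivariant bundle on $Y^\mer$. Morphisms and exact sequences extend in the same way. Thus $\Tors(\Rbd)$ is the groupoid of $\varphi$-equivariant $G$-bundles on $Y^\mer$. For the same reason, any $a\in G(\cR)$ defines a $G$-bundle $\cE_a$ on $X_S$, and isomorphisms between such bundles are given by \eqref{eq:isom} with $\Lambda=\cR$.

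\begin{definition}\label{def:mer}
The stack $\Bun_G^\mer$ is the v-stackification of $S\mapsto\Tors(\Rbd)$. The map $\gamma$ is base change to $\cL$, and $\sigma$ is restriction from $Y^\mer$ to $Y_S$.
\end{definition}

The definition in \cite{GIZ} is phrased through discrete Huber pairs. We prove in Appendix \ref{app} that the two agree.

\subsection{The bounded Robba ring}
For $0<\rho<1$ and $x=\sum[x_i]\pi^i\in\cL$, put
\[
|x|_\rho=\sup_i|x_i|\rho^i\in[0,\infty].
\]
For vectors and matrices we take the maximum over the entries. These Gauss norms are ultrametric and submultiplicative, since over a perfectoid field they are multiplicative norms where finite \cite[\S1.4]{FF18}. We have $|\varphi(x)|_{\rho^q}=|x|_\rho^q$. If $|x|_\rho$ is finite, it stays finite when $\rho$ decreases.

\begin{lemma}\label{lem:ring}
The following statements hold.
\begin{enumerate}
\item The map $\Rbd\to\cL$ is injective, with image $\{x\mid |x|_\rho<\infty\text{ for some }\rho\}$.
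\item The ring $\Rint=\Rbd\cap\W(R)$ is Henselian along $\pi$, with $\pi$-adic completion $\W(R)$.
\item The image of $\Spec\cL\to\Spec\Rbd$ contains every closed point.
\item The map $\Rbd\to\cR$ is injective, and $\cR/\Rbd=\cO(Y^+)/\cO(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_n=\pi/[\varpi^{q^n}]$ and $A_n=\W(R^+)[z_n]\subseteq\W(R)$, so that $\cO(Z_n)=(A_n)^\wedge_\pi\ip$. We have $\pi\in z_nA_n$ and $z_n^2\in\pi A_{n+1}$. In the colimit we may therefore use the $z_n$-adic completions $\widehat A_n$ in place of the $\pi$-adic ones. Every element of $\widehat A_n$ has the form $\sum_{i\geq0}[y_i]z_n^i$ with $y_i\in R^+$, and its image $\sum[y_i\varpi^{-q^ni}]\pi^i$ in $\W(R)$ determines the $y_i$. So $\widehat A_n\subseteq\W(R)$, and
\[
\bigcup_nz_n\widehat A_n=\{x\in\pi\W(R)\mid |x|_\rho<\infty\text{ for some }\rho\}.
\]
This proves (1). It also exhibits $\pi\Rint$ as a filtered union of Henselian ideals, so this ideal is Henselian \cite[Tag 09XI]{Stacks}. Finite Teichm\"uller sums lie in $\Rint$, and (2) follows.

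If an ideal of $\Rbd$ generates the unit ideal of $\cL$, then by density it meets $1+\pi\Rint$, so it contains a unit. This is (3).

For (4), apply Mayer--Vietoris to $Z=Z_n\cup Y^+$ and let $n\to\infty$. As $H^1(Z,\cO)=0$, we get an exact sequence
\[
0\to\cO(Z)\to\Rbd\oplus\cO(Y^+)\to\cR\to0 .
\]
It remains to note that $\cO(Z)\to\cO(Y^+)$ is injective, because the Gauss norms attached to rank one points of $S$ are points of $Y^+$.
\end{proof}

\subsection{Two Frobenius equations}

\begin{lemma}\label{lem:estimate}
Let $s\geq1$ and $Q=q^s$. Let $v\in\W(R)^d$ and $F\in M_d(\cL)$ satisfy $\varphi^s(v)=Fv$. Assume that $F$ has entries in $\W(R)$, or that $v$ has entries in $\Rbd$. Then for all $\rho$,
\[
|v|_\rho^{Q-1}\leq|F|_{\rho^Q}.
\]
\end{lemma}

\begin{proof}
We may assume that $|F|_{\rho^Q}$ is finite and nonzero. Then
\begin{equation}\label{eq:estimate}
|v|_\rho^Q=|\varphi^s(v)|_{\rho^Q}\leq|F|_{\rho^Q}\,|v|_{\rho^Q}\leq|F|_{\rho^Q}\,|v|_\rho ,
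\end{equation}
and we only have to justify cancelling $|v|_\rho$. In the first case, \eqref{eq:estimate} also holds for the quotient seminorms $\max_{i<m}|x_i|\rho^i$ on $\W(R)/\pi^m$, which are finite. We cancel and let $m\to\infty$. In the second case, $|v|_{\rho^{Q^j}}$ is finite for large $j$. The first inequality of \eqref{eq:estimate} passes finiteness from $j$ to $j-1$, so $|v|_\rho$ is finite.
\end{proof}

\begin{lemma}\label{lem:series}
Let $(D,\Phi)$ be an isocrystal over $\breve E$ whose slopes are all positive. Then $1-\Phi$ is bijective on $D\otimes_{\breve E}\cL$ and on $D\otimes_{\breve E}(\cR/\Rbd)$.
\end{lemma}

\begin{proof}
There are a lattice $D_0\subseteq D$ and an $s\geq1$ with $\Phi^sD_0\subseteq\pi D_0$. Hence $\sum_{j\geq0}\Phi^j$ inverts $1-\Phi$ on $D\otimes\Lambda_0\ip$, for any $\pi$-adically complete $O_{\breve E}$-algebra $\Lambda_0$ with a compatible endomorphism $\varphi$. This applies to
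\[
\Lambda_0=\W(R),\qquad\W(R^+),\qquad\W(R^+)\big\langle[\varpi^{q^n}]/\pi\big\rangle .
\]
So $1-\Phi$ is bijective with coefficients in $\cL$, in $\cO(Z)$ and in $\cO(Z_n^+)$, and therefore also in $\cO(Y^+)=\varprojlim\cO(Z_n^+)$. Now apply Lemma \ref{lem:ring}(4).
\end{proof}

\section{Generic Newton strata}

\subsection{The unipotent group}
Fix $b\in G(\breve E)$. For $V\in\Rep_G$, let $V_{\breve E}=\bigoplus V_\lambda$ be the slope decomposition for $b\varphi$, and let $V_{\max}$ be the summand of largest slope. Let $U\subseteq G_{\breve E}$ be the subgroup scheme of those $g$ with
\begin{equation}\label{eq:U}
(g-1)V_\lambda\subseteq V_{>\lambda}\quad\text{for all }V\text{ and }\lambda .
\end{equation}
If the cocharacter $\nu$ is a positive multiple of the Newton cocharacter of $b$, this says that $\lim_{t\to0}\nu(t)g\nu(t)^{-1}=1$. So it suffices to test \eqref{eq:U} on one faithful $V$. The group $U$ is stable under
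\[
\theta(g)=b\varphi(g)b^{-1}.
\]
The conditions $(g-1)V_\lambda\subseteq V_{\geq\lambda+\mu}$, for $\mu>0$, define a finite $\theta$-stable central series $U^{\geq\mu}$ of $U$. The quotient $U^{\geq\mu}/U^{>\mu}$ is canonically the vector group $(\operatorname{Lie}G)_\mu$ \cite[Proposition III.5.2]{FS24}, and $\theta$ makes it an isocrystal of slope $\mu$. In particular, torsors under $U$ or any $U^{\geq\mu}$ are trivial on a space with $H^1(\cO)=0$, such as an affine scheme.

\begin{lemma}\label{lem:fixed}
The map $f(x)=u\theta(x)$ has exactly one fixed point
\begin{enumerate}
\item on $U(\cL)$, for every $u\in U(\cL)$;
\item on $U(\cR)/U(\Rbd)$, for every $u\in U(\cR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), form the same coset space for the quotients of $U$ by the terms of its central series. This gives a finite $f$-equivariant tower from $U(\cR)/U(\Rbd)$ down to a point. Each step is a torsor under $D\otimes(\cR/\Rbd)$, for an isocrystal $(D,\theta)$ of positive slope, and $f(x+\delta)=f(x)+\theta(\delta)$. Suppose that $x$ lifts a fixed point, so that $f(x)=x+c$. Then $x+\delta$ is fixed if and only if $(1-\theta)\delta=c$. By Lemma \ref{lem:series} there is exactly one such $\delta$. The proof of (1) is the same, with $D\otimes\cL$.
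\end{proof}

\subsection{Reduction to the unipotent group}

\begin{lemma}\label{lem:top}
Let $M$ be a finite projective $\varphi$-module over $\Rbd$, with an identification of $\varphi$-modules $M\otimes\cL=D\otimes_{\breve E}\cL$ for an isocrystal $D$. Then $M$ contains the summand $D_{\max}$ of largest slope.
\end{lemma}

\begin{proof}
Choose $s\geq1$ and a basis $e_1,\dots,e_d$ of $D$ with $\Phi^se_i=\pi^{s\lambda_i}e_i$. Put $\lambda=\max\lambda_i$ and $\psi=\pi^{s\lambda}\Phi^{-s}$. Then $\psi$ preserves $M$ and the lattice $L=\bigoplus\W(R)e_i$, and it fixes those $e_i$ that lie in $D_{\max}$.

By density, choose $m_i\in M$ with $m_i\equiv e_i$ modulo $\pi L$. The $m_i$ form a basis of $L$. By Lemma \ref{lem:ring}(3) and Nakayama's lemma they generate $M$, so they form a basis of $M$ too. The matrix $F$ of $\psi$ in this basis therefore has entries in $\Rbd\cap\W(R)$.

Let $v\in\W(R)^d$ be the coordinate vector of some $e_i\in D_{\max}$. Then $v=F\varphi^{-s}(v)$, that is, $\varphi^s(v)=\varphi^s(F)v$. By Lemma \ref{lem:estimate}, $|v|_\rho$ is finite for small $\rho$. Hence $e_i\in M$.
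\end{proof}

\begin{proposition}\label{prop:reduction}
If $\cP\in\Tors(\Rbd)$ becomes isomorphic to $\cP_b$ over $\cL$, then $\cP\cong\cP_{ub}$ for some $u\in U(\Rbd)$.
\end{proposition}

\begin{proof}
We first recall the Pl\"ucker embedding of $G/U$. Let $V$ be a faithful representation. Let $w=(w_j)$ be a tuple consisting of bases of all the spaces $(\bigwedge^rV)_{\max}$. We regard it as a vector in $W_{\breve E}$, where $W$ is a direct sum of exterior powers of $V$, one for each $j$.

The scheme-theoretic stabilizer of $w$ is $U$. Indeed, $U$ fixes $w$ by \eqref{eq:U}. Conversely, let $g$ fix $w$, let $v\in V_\lambda$, and let $\omega$ generate $\det V_{>\lambda}$. Both $\omega$ and $\omega\wedge v$ have the largest slope in their exterior powers, so $g$ fixes them. Thus $\omega\wedge(gv-v)=0$, which is \eqref{eq:U} for $V$. It follows that the orbit map $G\to O=G\cdot w$ is a $U$-torsor over a locally closed subscheme $O\subseteq W_{\breve E}$. Twisting by $\cP$, we obtain a $U$-torsor followed by an immersion of $\Rbd$-schemes,
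\[
\cP\longrightarrow\cP\times^GO\hookrightarrow\cP\times^GW,\qquad t\longmapsto t\cdot w .
\]

By hypothesis there is $t\in\cP(\cL)$ with $\Phi(t)=tb$. Lemma \ref{lem:top}, applied to each $\cP(\bigwedge^rV)$, shows that $t\cdot w$ is an $\Rbd$-point of $\cP\times^GW$. The pullback of $\cP\times^GO$ along this point is a locally closed subscheme of $\Spec\Rbd$ through which $\Spec\cL$ factors. It is closed by Lemma \ref{lem:ring}(3), and its ideal is zero by Lemma \ref{lem:ring}(1). So $t\cdot w$ is an $\Rbd$-point of $\cP\times^GO$.

The fiber of $\cP$ over this point is a $U$-torsor over an affine scheme, hence trivial. We get $t'\in\cP(\Rbd)$ with $t'=th$ for some $h\in U(\cL)$. Then $\Phi(t')=t'ub$, where $u=h^{-1}\theta(h)$ lies in $U(\cL)\cap G(\Rbd)=U(\Rbd)$.
\end{proof}

\subsection{The Fargues--Scholze charts}\label{sec:charts}
An object of $\cM(S)$ is a $G$-bundle $\cE$ on $X_S$ with an increasing $\mathbb Q$-filtration on the exact $\otimes$-functor $V\mapsto\cE(V)$, whose graded piece in degree $\lambda$ is semi-stable of slope $\lambda$. We recall its standard description.
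\begin{itemize}
\item The graded $G$-bundles whose piece of degree $\lambda$ is semi-stable of slope $\lambda$ form the stack $\coprod_b[\ast/\underline{G_b(E)}]$. The base points are the bundles $\cE_b$ with their slope gradings \cite[Proposition III.4.7]{FS24}. This defines $\cM_b$ and $q_b$.
\item A filtered $G$-bundle with associated graded $\cE_b$ is the twist of $\cE_b$ by a torsor under the group on $X_S$ obtained by descending $U\times Y_S$ along $\theta$. This is the local splitting of filtered fiber functors, see \cite{Zie15} and \cite[proof of Proposition V.3.5]{FS24}.
\end{itemize}

The group $J(S)$ of \S\ref{sec:strata} preserves the slope decompositions, so it normalizes $U$ and meets it trivially. For $\Lambda\in\{\cL,\Rbd,\cR\}$, define a subgroupoid
\[
\cQ(\Lambda)\subseteq\Tors(\Lambda)
\]
as follows. Its objects are the $\cP_{ub}$ with $u\in U(\Lambda)$. Its morphisms are those $g$ in \eqref{eq:isom} that lie in $U(\Lambda)\rtimes J(S)$. It has a projection to the one-object groupoid $BJ(S)$.

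\begin{proposition}\label{prop:Q}
For every $S$, the following statements hold.
\begin{enumerate}
\item The subgroupoid $\cQ(\cL)$ is full, and $\cQ(\cL)\to BJ(S)$ is an equivalence.
\item The subgroupoid $\cQ(\Rbd)$ is full. Its essential image consists of the objects that become isomorphic to $\cP_b$ over $\cL$.
\item Base change $\cQ(\Rbd)\to\cQ(\cR)$ is an equivalence.
\item Filter $\cE_{ub}(V)$ by letting the step of degree $\leq\lambda$ come from $V_{\geq-\lambda}$. This defines a fully faithful functor $\cQ(\cR)\to\cM_b(S)$. Its essential image consists of the objects with associated graded isomorphic to $\cE_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A solution of $h=u\theta(h)$ in $U(\cL)$ is an isomorphism $\cP_b\to\cP_{ub}$ in $\cQ(\cL)$. One exists by Lemma \ref{lem:fixed}(1). Moreover $J(S)$ is the full automorphism group of $\cP_b$ over $\cL$.

(2) By (1), any isomorphism $g\in G(\Rbd)$ between objects of $\cQ(\Rbd)$ has the form $hj$ with $h\in U(\cL)$ and $j\in J(S)$. Since $J(S)\subseteq G(\Rbd)$, we get $h\in U(\Rbd)$. The essential image is given by (1) and Proposition \ref{prop:reduction}.

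(3) By Lemma \ref{lem:fixed}(2), for $u\in U(\cR)$ there is exactly one coset $hU(\Rbd)$ with $h^{-1}u\theta(h)\in U(\Rbd)$. Existence gives essential surjectivity. Let $hj\colon\cP_{u'b}\to\cP_{ub}$ be a morphism in $\cQ(\cR)$, with $u,u'\in U(\Rbd)$. Then $h^{-1}u\theta(h)=ju'j^{-1}$ lies in $U(\Rbd)$, so uniqueness forces $h\in U(\Rbd)$. The functor is thus full. It is faithful by Lemma \ref{lem:ring}(4).

(4) Since $u$ acts trivially on graded pieces, the associated graded of $\cE_{ub}$ is $\cE_b$. A filtered isomorphism $g\in G(\cR)$ between two such bundles induces some $j\in J(S)$ on $\cE_b$. Then $gj^{-1}$ satisfies \eqref{eq:U}, which proves full faithfulness.

The space $Y_S$ is an increasing union of affinoids in whose rings $\W(R^+)[\frac1{\pi[\varpi]}]$ is dense. So $H^1(Y_S,\cO)=0$ by Mittag-Leffler, and $U$-torsors on $Y_S$ are trivial. A twist of $\cE_b$ as above is therefore given by a Frobenius operator $ub\varphi$ with $u\in U(\cO(Y_S))$.
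\end{proof}

\begin{theorem}\label{thm:main}
For every $b$ there is an isomorphism of v-stacks
\[
\cM_b\cong\Bun_G^\mer\times_{\BG^\lozenge}\BG_b^\lozenge
\]
which takes $\pi_b$ to $\sigma$ and $q_b$ to $\gamma$.
\end{theorem}

\begin{proof}
The groupoids in Proposition \ref{prop:Q} are functorial in $S$, and we pass to v-stackifications. By (2) and Lemma \ref{lem:strata}, $\cQ(\Rbd)$ gives the fiber product. By (4), $\cQ(\cR)$ gives $\cM_b$. By (3), the two are isomorphic. Both $\sigma$ and $\pi_b$ are induced by $\cP_{ub}\mapsto\cE_{ub}$. Both $\gamma$ and $q_b$ are induced by the projection to $BJ(S)$, by (1) and (4) respectively.
\end{proof}

Theorem \ref{intro:main} follows by taking the disjoint union over $B(G)$.

\begin{remark}\label{rem:canonical}
The isomorphism is canonical. The filtration it attaches to $\cP$ comes from a filtration of $\cP(V)$, whose step of degree $\leq-r/s$ consists of the vectors $m$ such that the sequence $(\pi^{-r}\Phi^s)^nm$, $n\geq0$, is $\pi$-adically bounded in $\cP(V)\otimes\cL$. This description involves neither the representative $b$ nor the $k$-structure on $S$. So the isomorphism descends to perfectoid spaces over $\Fq$.
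\end{remark}

\section{The meromorphic comparison}\label{sec:comparison}

Let $\cG$ be a parahoric model of $G$. Consider $\cG$-torsors over a ring $\Lambda$ with a Frobenius structure over $\Lambda\ip$. For $\Lambda=\W(A)$ they form the groupoid $\Sht^\sch_\cG(A)$. For $\Lambda=\Rint$ they form the $S$-points of the v-stack $\Sht_\cG$ of shtukas with leg at $\pi=0$. Indeed, $\Rint$ is the ring of germs along $\pi=0$ in the space $\mathcal Y_S$ of \cite[\S II.1]{FS24}, and germs spread out by Frobenius as in \S\ref{sec:mer}.

We use four published results. Here $\Spa(C,C^+)$ is any geometric point.
\begin{enumerate}
\item[(a)] Every $G$-bundle on $X_{\Spa(C,C^+)}$ is isomorphic to $\cE_b$ for some $b\in G(\breve E)$ \cite{Far20,Ans19}.
\item[(b)] If $A$ is a valuation ring over $k$ with algebraically closed fraction field, then all $G$-torsors over $\W(A)\ip$ are trivial \cite[Proposition 11.5]{Ans22}.
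\item[(c)] The affine flag variety of $\cG$ is ind-(perfectly) proper \cite{BS17,Ric16}. Since $C^+$ is strictly Henselian, the valuative criterion gives $G(\W(C)\ip)=\cG(\W(C))\cdot G(\W(C^+)\ip)$.
\item[(d)] Let $\Lambda$ be Henselian along a non-zero divisor $\pi$, with completion $\widehat\Lambda$. If $X$ is smooth and affine over $\Lambda\ip$, then $X(\Lambda\ip)$ has dense image in $X(\widehat\Lambda\ip)$ \cite[Proposition 5.4.21]{GR03}.
\end{enumerate}

\begin{proposition}\label{prop:product}
Let $S$ be a product of points and let $a\in G(\Rbd)$. There is $g\in\cG(\Rint)$ with $g^{-1}a\varphi(g)\in G(\W(R^+)\ip)$.
\end{proposition}

\begin{proof}
Suppose first that $S=\Spa(C,C^+)$. By (a), the restriction of $\cP_a$ to $Y_S$ extends $\varphi$-equivariantly to $Y^+$. Gluing gives a $\varphi$-equivariant $G$-bundle on the affinoid $Z$, whose underlying torsor is trivial by (b). This yields a solution $g\in G(\Rbd)$. By (c), after multiplying $g$ on the right by an element of $G(\W(C^+)\ip)$, it lies in $\cG(\W(C))\cap G(\Rbd)=\cG(\Rint)$. This use of (c) follows \cite[\S7.1]{GIZ}.

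In general, let $a_i$ be the image of $a$ at the $i$-th factor. Choose a solution $g_i$ there and put $a_i'=g_i^{-1}a_i\varphi(g_i)$. Fix closed embeddings $\cG\subseteq\mathrm{SL}_d\subseteq M_d$. Choose $N$ with $\pi^Na\in M_d(\W(R))$, and $\rho$ with $|a^{-1}|_{\rho^q}<\infty$. As $g_i^{\pm1}$ is integral, we have $\pi^Na_i'\in M_d(\W(C_i^+))$. Lemma \ref{lem:estimate}, applied to the linear equation $\varphi(g_i)=a_i^{-1}g_ia_i'$, gives
\[
|g_i|_\rho^{q-1}\leq|a^{-1}|_{\rho^q}\,\rho^{-qN}.
\]
This bound is independent of $i$, so the $g_i$ are the components of a matrix $g$ over $\Rint$. It lies in $\cG$ because $\W(R)\subseteq\prod\W(C_i)$. Finally, $\pi^Ng^{-1}a\varphi(g)$ has entries in $\prod\W(C_i^+)=\W(R^+)$.
\end{proof}

\begin{theorem}\label{thm:comparison}
Base change along $\W(R^\circ)\to\Rint$ induces isomorphisms
\[
(\Sht_\cG^\sch)^\dagger\cong\Sht_\cG\qquad\text{and}\qquad\BG^\dagger\cong\Bun_G^\mer .
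\]
The second identifies $\gamma$ with the natural map $\BG^\dagger\to\BG^\lozenge$. Moreover, $(\Sht_\cG^\sch)^\diamond\to\Sht_\cG$ and $\BG^\diamond\to\Bun_G^\mer$ are v-surjective.
\end{theorem}

\begin{proof}
The compatibility with $\gamma$ holds by construction.

\emph{Full faithfulness} (compare \cite[Proposition 2.1.3]{PR24}). Let $S$ be arbitrary and put $\Lambda=\W(R^\circ)\ip$. We have $\Lambda\cap\Rint=\W(R^\circ)$. Passing to internal Homs, it thus suffices to show that for a finite projective $\varphi$-module $M$ over $\Lambda$, every $\Phi$-invariant $v\in M\otimes\Rbd$ lies in $M$.

Write $M$ as a summand of $\Lambda^d$, and extend the linear map $\varphi\circ\Phi^{-1}\colon M\to\Lambda^d$ by zero to a matrix $F\in\pi^{-N}M_d(\W(R^\circ))$. Then $\varphi(v)=Fv$. Scale $v$ so that it lies in $\W(R)^d$. Lemma \ref{lem:estimate} gives $|v|_\rho^{q-1}\leq\rho^{-qN}$ for all $\rho$. Letting $\rho\to1$ shows that $v\in\W(R^\circ)^d$.

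\emph{Surjectivity.} Let $S$ be a product of points. By Proposition \ref{prop:product}, all remaining claims follow if $\cG$-torsors over $\Rint$ and $G$-torsors over $\Rbd$ are trivial. A $\cG$-torsor has a section over $R$ by \S\ref{sec:products}, and this section lifts by Lemma \ref{lem:ring}(2).

For a $G$-torsor, let $x$ be an ultrafilter and put $\Lambda_x=\varinjlim[e]\Rint$, with $e$ as in \S\ref{sec:products}. This ring is Henselian along $\pi$, with completion $\W(R_x)$. By (b) and (d) the torsor has a point over $\Lambda_x\ip$, hence over some $[e]\Rbd$. The space of ultrafilters is profinite, so finitely many of these points combine to a point over $\Rbd$.
\end{proof}

\appendix

\section{Comparison of definitions}\label{app}

Let $\Bun_{\mathrm{FF}}$ be the v-stack of vector bundles on the curve \cite[Proposition II.2.1]{FS24}. In \cite{GIZ} one sheafifies the presheaf of exact $\otimes$-categories
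\[
S\longmapsto\Bun_{\mathrm{FF}}(\Spd(R_\disc,R^+_\disc)),
\]
where the subscript denotes the discrete topology, and then takes exact $\otimes$-functors from $\Rep_G$. The maps $\sigma$ and $\gamma$ are the restrictions to $S$ and to $\Spd(R_\disc,R_\disc)$. We check that this gives Definition \ref{def:mer}.

For a discrete perfect $\Fq$-algebra $A$, put $Z_A=\Spa(\W(A)\ip,\W(A))$. Let $E_\infty$ be the completion of $E(\pi^{1/p^\infty})$. The base change of $Z_A$ to $E_\infty$ is perfectoid, with tilt $\Spa A(\!(t^{1/p^\infty})\!)$, so $Z_A$ is sousperfectoid. The adjunction between Witt vectors and tilting gives $Z_A^\lozenge=\Spd(A,A)\times\Spd E$. An open subsheaf $\cX\subseteq\Spd(A,A)$ therefore determines an open subspace $Y_\cX\subseteq Z_A$ \cite[Lemma 15.6]{Sch17}.

If $\cX$ is a perfectoid space, this is the usual $Y_\cX$. Indeed, the natural map between the two is an isomorphism on diamonds, hence a homeomorphism and an isomorphism after base change to $E_\infty$. The structure sheaves are compatible direct summands of their base changes.

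The following lemma is proved in \cite[\S3.1]{GIZ} through v-descent for sousperfectoid spaces. We use one explicit cover, and an argument modeled on \cite[Proposition 19.5.3]{SW20}.

\begin{lemma}\label{lem:descent}
Pullback identifies the exact $\otimes$-category of $\varphi$-equivariant vector bundles on $Y_\cX$ with $\Bun_{\mathrm{FF}}(\cX)$.
\end{lemma}

\begin{proof}
Let $T=\Spa\Fq(\!(t^{1/p^\infty})\!)$. The terms $\cX\times T^m$ of the \v Cech nerve of the v-cover $\cX\times T\to\cX$ are perfectoid spaces, open in the $\Spd$ of the discrete ring $A[t_1^{1/p^\infty},\dots,t_m^{1/p^\infty}]$. Since $\W(A[t^{1/p^\infty}])=\W(A)\langle[t]^{1/p^\infty}\rangle$, we get $Y_{\cX\times T^m}=Y_\cX\times_E(Y_T)^m$. So we must show that vector bundles descend along $Y_\cX\times_EY_T\to Y_\cX$. Exactness then descends too, as it can be tested on fibers.

Cover $Y_\cX$ by rational subsets $\Spa B$, and exhaust $Y_T$ by nonempty affinoids $\Spa K$. We are reduced to descent of finite projective modules along $B\to B'=B\widehat\otimes_EK$. As $E$ is discretely valued, $K$ is isomorphic to a Banach space $c_0(I,E)$, and there is a continuous linear form $\ell\colon K\to E$ with $\ell(1)=1$. Hence $-\widehat\otimes_EK$ preserves kernels and reflects isomorphisms of Banach modules. By Beck's theorem, Banach modules satisfy descent along $B\to B'$.

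It remains to see that a Banach $B$-module $M$ is finite projective if $M'=M\widehat\otimes_EK$ is so over $B'$. The $B'$-span of $M$ is dense in $M'$, so it equals $M'$ by the open mapping theorem and Nakayama's lemma. Thus some map $f\colon B^d\to M$ becomes surjective over $B'$, where it has a section $\tau$. Then $(1\otimes\ell)\circ\tau|_M$ is a section of $f$.
\end{proof}

Now take $A=R^+_\disc$. The sheaves $\Spd(R_\disc,R^+_\disc)$, $S$ and $\Spd(R_\disc,R_\disc)$ are the open loci in $\Spd(A,A)$ where $\varpi$ is, respectively, a unit, a topologically nilpotent unit, and of absolute value $1$. They correspond to $Y^\mer$, $Y_S$ and $\{|[\varpi]|=1\}$. By Lemma \ref{lem:descent} and \S\ref{sec:mer}, the presheaf above is that of finite projective $\varphi$-modules over $\Rbd$, and the two restriction maps are those of Definition \ref{def:mer}.

Finally, sheafification commutes with taking exact $\otimes$-functors from $\Rep_G$. Objects, morphisms, equalities of morphisms and exact sequences in a sheafification all lift v-locally to the presheaf. An exact $\otimes$-functor from $\Rep_G$, or an isomorphism between two of them, consists of a set of such data. Any set of affinoid v-covers of $S$ has a common refinement, namely the limit of their finite fiber products (we take the cut-off cardinal of \cite[\S4]{Sch17} large enough). So all the data lift over a single v-cover, as required.

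\end{document}
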